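\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sN}{\mathcal N}
\newcommand{\sT}{\mathcal T}
\newcommand{\sV}{\mathcal V}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rd}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Diff}{Diff}

\title{Effective abundance for slc surfaces over arbitrary fields}
\author{Claude}
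\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an effective abundance theorem for slc surface pairs over an arbitrary field. If $K_S+\Delta$ is nef, not numerically trivial and of Cartier index $I$, then $cI\mu(K_S+\Delta)$ is base-point-free, where $c$ is an absolute constant and $\mu$ records the multiple fibers of genus one. The bound is optimal up to the value of $c$, and it also holds in the relative setting.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

According to the abundance conjecture, a nef log canonical divisor has a base-point-free multiple. Once this is known for a class of pairs, one wants to know which multiple.

For semi-log canonical (slc) surfaces the qualitative statement is settled. We refer to \cite{Kol92,Fuj00,HX16} for characteristic zero. In positive characteristic, Tanaka treated slc surfaces over algebraically closed fields \cite{Tan16} and lc surfaces over imperfect fields \cite{Tan20}. Posva \cite[Theorem~1]{Pos23} then proved relative abundance for slc surfaces over every field of positive characteristic. For recent progress on threefolds, see \cite{BWX26,Qin26}.

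Posva's theorem gives no bound on the multiple, and the bounds that we know of for slc surfaces concern the two extreme cases. If $K_S+\Delta$ is ample of Cartier index $I$ and the ground field is $\mathbb C$, then $4I(K_S+\Delta)$ is free by a theorem of Liu and Rollenske \cite{LR14}; see also \cite{Fuj17,LR26}. At the other extreme, Chen, Wang and Zhang \cite{CWZ26} showed that $60K_S\sim0$ for a regular surface with $K_S\equiv 0$ over any field.

\bigskip
In this article we make Posva's theorem effective. Let $(S,\Delta)$ be an slc surface pair over a field $k$, and let $f\colon S\to B$ be a projective morphism to a quasi-projective $k$-scheme. Assume that $K_S+\Delta$ is $f$-nef. By the results above, it defines a contraction $\varphi\colon S\to T$ over $B$ with $\varphi_*\sO_S=\sO_T$. Every $f$-free multiple of $K_S+\Delta$ comes from a line bundle on $T$. Our first result is a converse up to a fixed factor.

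\begin{thmintro}\label{thm:1}
If $r(K_S+\Delta)$ is Cartier and is the pullback of a line bundle on $T$, then $144r(K_S+\Delta)$ is $f$-free. If $\operatorname{char}k\ne2,3$, then $24r(K_S+\Delta)$ is $f$-free.
\end{thmintro}

The multiple fibers of elliptic surfaces show that $r$ is not bounded in terms of the Cartier index. Non-normal surfaces have multiple fibers too, in fibrations whose general fiber is a cycle of rational curves. We let $\mu$ be the least common multiple of the multiplicities of the fibers over those one-dimensional components of $T$ that $\Delta$ does not dominate (see Definition~\ref{def:mu}). These fibers are the only obstruction.

\begin{thmintro}\label{thm:2}
There is an absolute constant $c\in\bZ_{>0}$ with the following property. If $I(K_S+\Delta)$ is Cartier and $\varphi$ contracts no connected component of $S$ to a point, then
$$cI\mu\,(K_S+\Delta)\quad\text{is $f$-free.}$$
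If $k$ is perfect, one can take $c=576$, and $c=96$ if moreover $\operatorname{char}k\neq2,3$.
\end{thmintro}

Thus the bound does not depend on the field, on the characteristic, on the volume or on the number of components of $S$. It is optimal up to the value of $c$: there are pairs, with $I$ and $\mu$ arbitrarily large, for which every free multiple is divisible by $I\mu$ (Example~\ref{ex:1}). We have not tried to find the best constants.

In the case excluded from Theorem~\ref{thm:2}, the divisor $K_S+\Delta$ is torsion, and no bound linear in $I$ can hold (Example~\ref{ex:2}). Bounding its order is the index problem for Calabi--Yau pairs, which we do not address.

Here is an outline of the proof. As in \cite{Fuj00,LR14}, we construct sections on the lc centers of the normalization in order of increasing dimension. On the components of general type we use the base-point-free method as in \cite{Kol93}. Kawamata--Viehweg vanishing is replaced by a weaker statement, which we prove with the inseparable covers of Ekedahl \cite{Eke88} and Koll\'ar \cite[II.6]{Kol96}.

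On the components fibered over curves we need a substitute for the canonical bundle formula. In genus zero we apply adjunction to a multisection, an idea found in \cite{Wit21,CWZ23}. In genus one we study the foliation given by the Frobenius base-change, starting from its decomposition into a fixed and a moving part due to Ji and Waldron \cite{JW}. Finally, the gluing uses the involutions of \cite{Pos23}, and it is a quantitative instance of Koll\'ar's theory of sources and $\bP^1$-links \cite[Chapter~4]{Kol13}.

\subsection*{Applications}
If $T$ has pure dimension two, then $\mu=1$. If $K_S+\Delta$ is $f$-ample, then $S=T$. So we obtain the following bounds, which involve only the Cartier index.

\begin{thmintro}
Let $(S,\Delta)$ be a projective slc surface pair over any field, with $I(K_S+\Delta)$ Cartier. If $K_S+\Delta$ is nef, and big on each component, then $cI(K_S+\Delta)$ is free. If it is ample, then $144I(K_S+\Delta)$ is free.
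\end{thmintro}

\section{Preliminaries}

\subsection{Conventions and notation}
We follow the terminology of \cite{Kol13,Pos23}. Our statements are local on $B$ and can be checked after a separable algebraic extension of $k$. So we assume that $B$ is affine and, except in Proposition~\ref{prop:genus1}, that $k$ is separably closed. We write $p=\operatorname{char}k$, and we put
$$N=144\ \text{ if }p\in\{2,3\},\qquad N=24\ \text{ otherwise}.$$
The \emph{exponent} of a finite purely inseparable extension $k'/k$ is the least power $q$ of $p$ such that $(k')^q\subset k$; it is $1$ if $p=0$.

A \emph{fibration} is a projective morphism $\psi\colon X\to C$ from a normal integral surface onto a regular curve with $\psi_*\sO_X=\sO_C$. Its \emph{genus} is the arithmetic genus of the generic fiber. A curve is \emph{vertical} if it is contracted by the morphism under consideration, and \emph{horizontal} otherwise.

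Let $C$ be a proper regular integral curve, and let $\delta(C)$ be the sum of the multiplicities of the components of $C_{\bar k}$. On an integral curve $\Gamma$ that is finite of degree $d$ over $C$, we use the degree $\deg=\deg_k/(d\,\delta(C))$. It is invariant under pullback, and it takes integer values on the line bundles of $C$. Since $h^0(\sO_\Gamma)\le\delta(\Gamma)\le d\,\delta(C)$, a Gorenstein $\Gamma$ satisfies
\begin{equation}\label{eq:minus2}
\gamma(\Gamma):=\deg\omega_\Gamma\ge-2.
\end{equation}
When a finite set $Z\subset C$ is given and $\Gamma$ is regular, $z(\Gamma)$ is the degree of the reduced preimage of $Z$. On a fibered surface, $F$ is the class of the pullback of a $\bQ$-divisor of degree one. We scale intersection numbers so that $D\cdot F$ is the degree of $D$ on the generic fiber.

\subsection{Surfaces over arbitrary fields}
We use the following known results.

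\begin{enumerate}[label=(F\arabic*)]
\item The MMP holds for $\bQ$-factorial surfaces with a boundary, and lc surface pairs have $\bQ$-factorial crepant dlt models \cite{Tan18b}. On a dlt surface $(X,\Theta)$ the components of $\rd\Theta$ are regular and meet transversally at regular points, which we call \emph{corners}. The different on a component is effective, and it has coefficient one exactly at the corners \cite{Kol13,Pos23}.

\item Relative Kawamata--Viehweg vanishing holds for klt surface pairs if $p=0$ or if the image has positive dimension \cite[Theorem~3.3]{Tan18b}. Hence, for a crepant birational morphism onto a surface with an effective $\bQ$-divisor, the induced map of non-klt loci has connected fibers.

\item Let $g$ be a proper morphism with fibers of dimension at most one, $g_*\sO=\sO$ and $R^1g_*\sO=0$. Then every $g$-numerically trivial line bundle is a pullback \cite[Theorem~12.1]{Lip69}. This applies to fibrations of genus zero and to birational morphisms from normal surfaces onto klt surfaces.

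\item The fibers of a Mori fibration from a regular surface to a curve are integral conics \cite[Proposition~2.18]{BT22}. A regular conic over a field $K$ is smooth, unless $p=2$ and its equation is $ax^2+by^2=1$ with $[K(\sqrt a,\sqrt b):K]=4$ \cite[Section~9]{Tan21}.

\item Let $V$ be a regular projective variety with $H^0(\sO_V)=k$ and $p>0$, and let $\tilde V$ be the normalization of $(V_{\bar k})_{\rm red}$. The pullback of $K_V$ is linearly equivalent to $K_{\tilde V}+(p-1)(D_1+\dots+D_\ell)$, where the $D_j$ are non-zero effective divisors and the $\ell$-th Frobenius of $V_{\bar k}$ factors through $\tilde V$ (see \cite{Tan18a} and \cite[Section~5]{Tan21}). In particular, nilpotent functions on $V_{\bar k}$ have zero $p^\ell$-th power.

\item If $V$ is moreover a del Pezzo surface, then $p^\ell\le4$ \cite[Theorem~1.6]{BT22}, and the pullback of $K_V$ to $\tilde V$ has square at most $9$ \cite[Theorem~1.2]{Tan24}. A numerically trivial line bundle on a klt del Pezzo surface has order at most $5$ \cite[Theorem~1.3]{BT22}. It is trivial if $k=\bar k$, since the surface is then rational.
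\end{enumerate}

\subsection{Slc surfaces and their multiple fibers}\label{sec:slc}
Let $\bar S=\bigsqcup S_i\to S$ be the normalization, with conductor $D\subset\bar S$. The map from $D^n$ to the normalized conductor of $S$ has degree two. On the components where it is separable, let $\tau$ be its involution. On the other components, which exist only if $p=2$, let $\tau$ be the identity. Then $\tau$ preserves the different, and the adjunction isomorphism for an even Cartier multiple of $K_S+\Delta$ is $\tau$-equivariant \cite[Section~5.1]{Kol13}, \cite[Section~3]{Pos24}.

Since $S$ is $S_2$, a section on $\bar S$ of a line bundle of $S$ descends as soon as its restriction to $D^n$ descends to the normalized conductor. In particular:
\begin{equation}\label{eq:glue}
\text{a section descends if its restriction to $D^n$ is the square of a $\tau$-invariant section.}
\end{equation}
The $S_2$ property also implies that a union of components of $S$ meets the remaining components along a union of conductor curves.

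\begin{definition}\label{def:mu}
The component $S_i$ is \emph{elliptic} if its image is a one-dimensional irreducible component $W$ of $T$ that is not dominated by a component of $\Delta$. In that case let $S_i\to T_i\to W^n$ be the Stein factorization. For a closed point $t\in T_i$, let
\begin{itemize}
\item $m_t$ be the greatest common divisor of the multiplicities in the fiber over $t$ on a resolution of $S_i$;
\item $d_t$ be the local degree of $T_i\to W^n$ at $t$, that is, the ramification index times the residue degree;
\item $\iota_t$ be the largest degree $[H^0(\sO_{E^n}):k(t)]$, where $E$ runs through the components of $D$ contracted to $t$, with $\iota_t=1$ if there is none.
\end{itemize}
These numbers are bounded as $t$ varies. We define $\mu$ as the least common multiple of all the products $m_td_t\iota_t$, with $\mu=1$ if no component is elliptic.
\end{definition}

Over a perfect field $\iota_t=1$, and $m_td_t$ is the usual multiplicity of a connected component of a fiber over $W^n$.

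\subsection{Preliminary results}

\begin{lemma}\label{lem:curve}
Let $C$ be a proper regular integral curve and $H$ an ample divisor. If $\deg M\ge2\deg H$, then $K_C+M$ is free. Consequently, if $\gamma(C)+z(C)\le(m-2)\deg H$, then $mH-Z$ is free and every section of $mH|_Z$ extends to $C$.
\end{lemma}

\begin{proof}
We have $H^1(K_C+M)=0$. Suppose that $x$ is a base point. By duality, $H^0(\sO(x-M))\to\sO(x-M)|_x$ is bijective. Restrict to a reduced irreducible component $C'$ of $C_{\bar k}$, on which $x$ becomes a Cartier divisor of degree $e\ge1$. We find $h^0(C',x-M)\ge e$. This is impossible, because $x-M$ has degree at most $e-2$ on $C'$.
\end{proof}

The conclusions are trivially true on an affine curve.

\begin{lemma}\label{lem:K3A}
If $A$ is a nef and big Cartier divisor on a normal integral projective surface $V$, then $(K_V+3A)\cdot A\ge0$.
\end{lemma}

\begin{proof}
By resolution and (F5), we may assume that $V$ is smooth over an algebraically closed field. Extremal rays have length at most three. So a $(K_V+3A)$-negative ray is $A$-trivial, and hence it is spanned by a $(-1)$-curve. After contracting such curves, $K_V+3A$ is nef.
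\end{proof}

\begin{proposition}\label{prop:van}
Let $V$ be a normal integral surface, projective over $B$, with an ample Cartier divisor $H$. Let $\Theta\ge0$ be such that $K_V+\Theta$ is $\bQ$-Cartier and numerically equivalent to $\beta H$, with $\beta\ge0$. Let $g\colon Y\to V$ be a log resolution, and write $K_Y+\Theta_Y=g^*(K_V+\Theta)$. Then
$$H^i(Y,mg^*H-\rd{\Theta_Y})=0\qquad\text{for }i>0\text{ and }m>2\beta+3.$$
In particular, $H^1(V,\sJ(\Theta)(mH))=0$, where $\sJ(\Theta)=g_*\sO_Y(-\rd{\Theta_Y})$ is the multiplier ideal.
\end{proposition}

\begin{proof}
Put $A=g^*H$, $Q=mA-K_Y-\Theta_Y\equiv(m-\beta)A$ and $\Phi=\lceil Q\rceil-Q$. The divisor in the statement is $K_Y+\lceil Q\rceil$. By (F2) and duality, it is enough to prove that $H^1(-\lceil Q\rceil)=0$ when $p>0$ and $Y$ is proper. Since $(K_Y+\Phi)\cdot A\le\beta A^2$, we have
\begin{equation}\label{eq:van}
(Q-\Phi)\cdot A>(K_Y+3A)\cdot A\ge0.
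\end{equation}
Subtracting a small effective divisor from $Q$, we may assume that $Q$ is ample, while keeping $\lceil Q\rceil$ and \eqref{eq:van}.

Let $D_e=\lceil p^eQ\rceil$. Frobenius maps $\sO(-D_e)$ to $\sO(-D_{e+1})$, and $H^1(-D_e)=0$ for $e\gg0$. If $H^1(-D_0)\neq0$, then for some $e$ there is a non-trivial cocycle $(f_{ij})$ of $\sO(-D_e)$ with $f_{ij}^p=g_i-g_j$, where the $g_i$ are local sections of $\sO(-D_{e+1})$. The $g_i$ are not $p$-th powers, for otherwise their roots would trivialize the cocycle. Let $\pi\colon Y'\to Y$ be the normalization in the field $k(Y)(y_i)$, where $y_i^p=g_i$.

Filter $\pi_*\sO_{Y'}$ by the degree in $y_i$, which does not depend on $i$. The function $uy_i^j$ is integral wherever $p\operatorname{div}(u)+jD_{e+1}\ge0$. So the $j$-th graded piece contains $\sO(\rd{jD_{e+1}/p})$. By finite duality,
$$\pi_*K_{Y'}\sim pK_Y-2c_1(\pi_*\sO_{Y'})\le pK_Y-2\sum_{j=0}^{p-1}\rd{jD_{e+1}/p}.$$
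Write $q=p^{e+1}$, and let $n$, $\theta$, $a$ be the coefficients of a prime divisor in $Q$, $\Phi$, $D_{e+1}$. The sum $2\sum_j\rd{ja/p}$ equals $(p-1)a$ if $p\mid a$, and $(p-1)(a-1)$ otherwise. As $a=q\lceil n\rceil-\rd{q\theta}$, the second case forces $q\theta\ge1$. In both cases the sum is at least $(p-1)q(n-\theta)$. Lemma~\ref{lem:K3A}, applied to $Y'$, now gives
$$0\le p(K_Y+3A)\cdot A-(p-1)q(Q-\Phi)\cdot A,$$
which contradicts \eqref{eq:van}. The last assertion follows from the Leray spectral sequence.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $(X,\Theta)$ be a dlt surface, and let $\psi\colon X\to C$ be a fibration or a projective birational morphism onto a normal surface. Assume that $K_X+\Theta\equiv_\psi0$. Let $E_t$ be the union of the components of $\rd\Theta$ contracted to $t$, and let $Z=\{t\mid E_t\ne\emptyset\}$.
\begin{enumerate}
\item If $\psi$ is a fibration, there is a birational morphism $X\to X^\flat$ over $C$ such that $X^\flat$ is $\bQ$-factorial with irreducible fibers, and the fiber over each $t\in Z$ is the image of $E_t$.
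\item For $t\in Z$, the set $\rd\Theta\cap\psi^{-1}(t)$ is connected, and so it equals $E_t$.
\item If $\psi$ is birational and $M\equiv_\psi0$ is a line bundle, then the sections of $M|_{E_t}$ extend to a neighborhood of the fiber, and $M$ descends over $C\setminus Z$.
\item For $t\in Z$ we have $[H^0(\sO_{E_t}):k(t)]\le2$, unless $\psi$ is a fibration of genus one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose one component in each reducible fiber, inside $E_t$ if $t\in Z$. Let $A$ be their sum, and let $A'$ be the sum of the reducible fibers outside $Z$. Run the MMP over $C$ for the boundary $\Theta+\epsilon A'-\epsilon^2A$. It contracts only $A$-positive curves, so it contracts no component of $A$. It ends when $-A$ is relatively nef, and then the fibers are irreducible.

(b) Apply (F2) to $X\to X^\flat$, or to $\psi$ if it is birational.

(c) By (F2) we have $R^1\psi_*M(-\rd\Theta)=0$. This gives the first statement, because the horizontal components of $\rd\Theta$ are finite over $C$. For $M=\sO_X$ it shows that $R^1\psi_*\sO_X$ vanishes outside $Z$, and then (F3) applies.

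(d) The birational case follows from (c). Suppose that $\psi$ has genus zero. If $\rd\Theta$ has a horizontal component, then by (b) it meets $E_t$, at a point of degree at most two over $k(t)$. Otherwise we apply (F2) to the pair $(X,\{\Theta\}-\epsilon\Theta^h)$, where $\Theta^h$ is the horizontal part. We get $R^1\psi_*\sO(-\rd\Theta)=0$, so $H^0(\sO_{E_t})=k(t)$.
\end{proof}

\section{Sections on normal surfaces}

\subsection{Surfaces of general type}

\begin{proposition}\label{prop:big}
In Proposition~\ref{prop:van}, assume that $(V,\Theta)$ is lc and $\beta\le1$. Let $x$ be a closed point at which the pair is klt. Then some section of $\sJ(\Theta)(24H)$ does not vanish at $x$.
\end{proposition}

\begin{proof}
First we find a non-zero section $s$ of $\sJ(\Theta)(aH)$ with $a\in\{6,8\}$. If $V$ is proper, then for $a\ge6$ the number $h^0(\sJ(\Theta)(aH))$ is an Euler characteristic on $Y$. It is a strictly convex function of $a$, non-negative at $7$, so it cannot vanish at both $6$ and $8$. If $V$ is not proper, we take $a=6$ and apply Lemma~\ref{lem:curve} to the generic fiber of $V$ over its image in $B$, the case of a finite generic fiber being clear.

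If $s(x)\ne0$, we take a power of $s$. Otherwise let $D=\operatorname{div}(s)$, and let $b\in(0,1]$ be the lc threshold of $D$ with respect to $(V,\Theta)$ at $x$. We have $2(\beta+ab)+3\le21$. So Proposition~\ref{prop:van} applies with $m=24$ to $\Theta+bD$ and to its small perturbations.

Suppose that $x$ is an lc center of $\Theta+bD$. Choose an effective $D'\sim_\bQ H$ through $x$ that has no component in common with $\Theta+D$. For $0<\epsilon\ll\eta\ll1$, the point $x$ is isolated in the non-klt locus of $\Theta'=\Theta+(b-\epsilon)D+\eta D'$. On the scheme defined by $\sJ(\Theta')$, take a section of $24H$ that is a generator at $x$ and is zero elsewhere. It lifts to the required section.

Otherwise $x$ lies on a curve of coefficient one in $\Theta'=\Theta+bD$. Let $\Gamma$ be its transform on a log resolution $Y$, and let $y\in\Gamma$ lie over $x$. No other divisor through $y$ has coefficient at least one in $\Theta'_Y$. The divisor
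$$M=24g^*H-\rd{\Theta'_Y}+\Gamma\equiv K_Y+\Gamma+\{\Theta'_Y\}+(24-\beta-ab)g^*H$$
is free on $\Gamma$ by Lemma~\ref{lem:curve}, and $H^1(M-\Gamma)=0$. So $M$ has a section that does not vanish at $y$. Since $\rd{\Theta'_Y}-\Gamma\ge\rd{\Theta_Y}$, it comes from a section of $\sJ(\Theta)(24H)$. Since $\rd{\Theta'_Y}-\Gamma\le0$ near $y$, that section does not vanish at $x$.
\end{proof}

\subsection{Fibrations of genus zero}
By Lemma~\ref{lem:fibers}, we can study fibrations in the following form.

\begin{assumption}\label{ass}
The morphism $\psi\colon X\to C$ is a fibration onto a proper curve, $X$ is $\bQ$-factorial, and all fibers are irreducible. We are given a finite set $Z\subset C$ and an effective vertical $\bQ$-divisor $\Theta^v$ in which the fibers over $Z$ have coefficient at least one. We put $P=K_X+\Theta^v$.
\end{assumption}

If $\Gamma$ is a horizontal curve of degree $d$, then $\Diff_{\Gamma^n}\Theta^v$ is effective. By the connectedness in (F2), it has coefficient at least one at every point over $Z$. Thus
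\begin{equation}\label{eq:adj}
(P+\Gamma)\cdot\Gamma\ge d\,\bigl(\gamma(\Gamma^n)+z(\Gamma^n)\bigr).
\end{equation}

We also need a computation with quadrics. For a quadratic form $\sV\to\sN$ on $C$, where $\sV$ has rank $\rho$ and $\sN$ is a line bundle, put $\lambda=\rho\deg\sN-2\deg\sV$. If the generic quadric is smooth, then the discriminant (the half-discriminant for odd $\rho$) is a non-zero section of a line bundle of degree $\lambda$. So
\begin{equation}\label{eq:disc}
\lambda\ge0.
\end{equation}
Let $\rho=3$. On the bundle of lines in $\sV$, put $\zeta=c_1(\sO(1))+\frac13(\deg\sV)F$. Then $\zeta^3=0$, the relative canonical class is $-3\zeta$, and the conic bundle $X'$ has class $2\zeta+\frac\lambda3F$. Whether or not the generic conic is smooth, we get
\begin{equation}\label{eq:conic}
\zeta^2\cdot X'=\lambda/3,\qquad K_{X'}^2=-\lambda-4\gamma(C).
\end{equation}

\begin{lemma}\label{lem:P2}
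In Assumption~\ref{ass}, suppose that $\psi$ has genus zero. Then $P^2\le4-2\gamma(C)-z(C)$. If the generic fiber is smooth, then $P^2\le-4\gamma(C)-z(C)$.
\end{lemma}

\begin{proof}
On the minimal resolution $Y$, the pullback of $P$ is $K_Y+\Xi$ with $\Xi\ge0$ vertical. Contract $Y$ to a regular Mori fibration $X'\to C$. Over each $t\in Z$ where $Y\to X'$ is not an isomorphism, blow up one of the fundamental points. Call the result $X''$. Birational pushforward does not decrease self-intersections, so $P^2\le(K_{X''}+\Xi'')^2$.

We compare this with $K_{X'}^2$. A fiber of $X'$ with coefficient $b$ lowers the square by $4b\deg t$. The blow-up of a point $x$ of that fiber, whose multiplicity is at most two, lowers it by at least $\max(0,1-2b)^2\deg x$ more. For $t\in Z$, either $b\ge1$ or there is such a blow-up. In both cases the total loss is at least $\deg t$. Therefore $P^2\le K_{X'}^2-z(C)$.

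By (F4), $X'$ is the conic bundle of a form $\sV\to\sN$. If the generic fiber is smooth, we conclude by \eqref{eq:disc}, \eqref{eq:conic} and \eqref{eq:minus2}. Otherwise $p=2$, and the form is a subbundle $\sN^{-1}\subset\mathrm{Fr}^*\sV^\vee$. In the bundle of lines in $\sV^\vee$, let $\Gamma$ be the zero scheme of $\sO(-2)\to\mathrm{Fr}^*\sV^\vee/\sN^{-1}$. It is finite and flat of degree four over $C$, and it is integral by (F4). As $\sO(2)|_\Gamma\cong\sN|_\Gamma$, adjunction gives $\gamma(\Gamma)=\gamma(C)+\lambda/2$. Now \eqref{eq:minus2} and \eqref{eq:conic} show that $K_{X'}^2\le4-2\gamma(C)$.
\end{proof}

\begin{proposition}\label{prop:genus0}
In Assumption~\ref{ass}, suppose that $\psi$ has genus zero and that $P+\Theta^h\equiv hF$, where $\Theta^h$ is a horizontal boundary and $h\ge0$. Then one of the following holds:
\begin{enumerate}
\item there is a horizontal curve $\Gamma$ of degree at most two with $\gamma(\Gamma^n)+z(\Gamma^n)\le h$;
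\item $2\gamma(C)+z(C)\le8h+12$, and hence $\gamma(C)+z(C)\le8h+14$.
\end{enumerate}
\end{proposition}

\begin{proof}
The boundaries $\Theta'$ supported on $\Theta^h$ with $\Theta'\cdot F=2$ form a polytope. On it we have $P+\Theta'\equiv h'F$ for an affine function $h'$. Choose a vertex with $h'\le h$. If it has a component of coefficient one, then (a) follows from \eqref{eq:adj}.

Otherwise $\Theta'=\frac2d\Gamma$, where $\Gamma$ has degree $d\ge3$. Then $\Gamma^2=d^2(h'+P^2/4)$, and
$$-2d\le(P+\Gamma)\cdot\Gamma=d(d-1)h'+d(d-2)P^2/4.$$
Thus $-P^2\le8h+8$, and Lemma~\ref{lem:P2} gives (b).
\end{proof}

\subsection{Fibrations of genus one}

\begin{proposition}\label{prop:genus1}
In Assumption~\ref{ass}, suppose that $k$ is finitely generated over $\bar{\mathbb F}_p$ and that $P\equiv hF$ with $h\le\deg H$, where $H$ is an ample divisor on $C$. Let $C_1\to C$ be the normalization in $k(C)^{1/p}$. Then one of the following holds:
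\begin{enumerate}
\item $\gamma(C)+z(C)\le6\deg H$;
\item $p\le3$, and a regular curve $C'$ between $C_1$ and $C$ satisfies $\gamma(C')+z(C')\le34\deg H$;
\item $p\le3$, and there is a horizontal curve $\Gamma$ with $\gamma(\Gamma^n)+z(\Gamma^n)\le\deg H$ that is dominated, over $C$, by a curve of degree at most $2/(p-1)$ over $C_1$.
\end{enumerate}
\end{proposition}

We divide the proof into four steps.

\subsubsection{The foliation}
Let $K=k(C)$ and $K_1=K^{1/p}$. Let $\pi\colon X_1\to X$ be the normalization in $k(X)K_1$. The field $K_1$ is algebraically closed in $k(X_1)\subset k(X)^{1/p}$, so we obtain a fibration $\psi_1\colon X_1\to C_1$. The surface $X_1$ is $\bQ$-factorial with irreducible fibers. Let $Q$ be its generic fiber.

Let $\sT$ be the bundle of all derivations of $\sO_{C_1}$, and let $\sF$ be the sheaf of derivations of $\sO_{X_1}$ that kill $\sO_X$. We have
\begin{equation}\label{eq:fol}
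\pi^*K_X\sim K_{X_1}-(p-1)c_1(\sF).
\end{equation}
This is the usual formula for the quotient by a foliation \cite[Section~2]{PW22}, applied after spreading out over $\bar{\mathbb F}_p$. It holds equally for the quotients of $C_1$, and in particular $\deg\sT=-\gamma(C_1)$.

Restriction to $K_1$ embeds $\sF$ in $\psi_1^*\sT$. Let $\sG$ be its saturation, and write $c_1(\sG)=c_1(\sF)+R$, where $R\ge0$ is the divisor of $\sG/\sF$. Then
\begin{equation}\label{eq:star}
K_{X_1}+\pi^*\Theta^v+(p-1)\bigl(R-c_1(\sG)\bigr)\equiv hF.
\end{equation}
Since $\sG|_Q$ is a subbundle of a trivial bundle, $\deg\sG|_Q\le0$. So $Q$ has genus zero or one.

Let $\sV_0\subset\sV\subset\sT$ be the subbundles, with $\sV_0$ maximal and $\sV$ minimal, such that $\psi_1^*\sV_0\subset\sG\subset\psi_1^*\sV$. Generically, $\sV_0$ consists of the derivations in $\sF$ that preserve $K_1$. So it is closed under brackets and $p$-th powers, and it defines a quotient $C_1\to C_0\to C$ with
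\begin{equation}\label{eq:C0}
(p-1)\deg\sV_0=\gamma(C_1)-\gamma(C_0),\qquad(p-1)\deg(\sT/\sV_0)=\gamma(C_0)-\gamma(C).
\end{equation}
An element of $K_1$ killed by $\sV$ lies in $k(X)\cap K_1=K$. By Jacobson's correspondence, $\sV$ generates $\sT$ generically under brackets and $p$-th powers.

\subsubsection{The case where $Q$ has genus one}
Here $R$ is vertical and $\deg\sG|_Q=0$. Thus $\sG$ is constant on $Q$, and $\sV_0=\sV=\sT$.

Let $t$ be a local parameter of $C_1$ at a point over $Z$. At the generic point of the fiber write $t=(\text{unit})u^e$, where $u$ is a uniformizer. If $u$ can be chosen in $k(X)$, then $\sF(t)\subset(u^e)$, so $R$ has coefficient at least $e$. If not, then $\pi^*\Theta^v$ has coefficient at least $p$, while $\sF(t)\subset(u^{e-1})$. In both cases $\pi^*\Theta^v+(p-1)R$ has coefficient at least $(p-1)e$. So by \eqref{eq:star} there is a vertical $\Xi\ge0$ such that $K_{X_1}+\Xi\equiv aF$, where
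$$a=h-(p-1)\bigl(\gamma(C_1)+z(C_1)\bigr)=h-(1-1/p)\bigl(\gamma(C)+z(C)\bigr).$$

On the relatively minimal regular model $Y$ of $X_1$ we get $K_Y\equiv a'F$ with $a'\le a$. If $a'<0$, an extremal contraction of $Y$ provides a $(-1)$-curve or a conic. Over its field of constants, this curve has $K_Y$-degree at least $-2$ and $H$-degree at least $1$. Hence $a\ge-2\deg H$ in any case, and (a) follows.

\subsubsection{The moving part in genus zero}
From now on $Q$ is a conic. Then $p\le3$ and $\deg R|_Q-\deg\sG|_Q=2/(p-1)$.

\begin{claim}
The conic $Q$ is smooth.
\end{claim}

\begin{proof}
Otherwise $p=2$, and $Q$ is given by $ax^2+by^2=1$ with $a\in K_1\setminus K$. Every $\partial\in\sF$ satisfies $x^2\partial a+y^2\partial b=0$. So the map $\sG|_Q\to\sO_Q^2$ given by $\partial\mapsto(\partial a,\partial b)$ lands in a line subbundle of degree $-4$. But the subsheaves of $\sG|_Q$ have degree at most zero, so its quotients have degree at least $-2$. Thus the map is zero, and $a\in k(X)\cap K_1=K$, a contradiction.
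\end{proof}

Put $\sV'=\sV/\sV_0$ and $\sG'=\sG/\psi_1^*\sV_0$, of ranks $\rho$ and $s$. On $Q$, neither $\sG'$ nor the dual of $\psi_1^*\sV'/\sG'$ has a non-zero section. By Riemann--Roch, $s$ and $\rho-s$ are at most $-\deg\sG|_Q\le2/(p-1)$. So either $\sV'=0$, or $(s,\rho)=(1,2)$, or $p=2$ and $(s,\rho)$ is one of $(1,3)$, $(2,3)$, $(2,4)$.

In the cases $(1,3)$ and $(2,4)$, the generic fiber of $(\sV')^\vee$ is all of $H^0(Q,(\sG')^\vee)$, and $\sG'|_Q$ is geometrically $\sO(-2)$ or $\sO(-1)^2$, respectively. Hence the fibers of $\sG'|_Q$ are the points of a smooth conic, or the lines of a ruling of a smooth quadric surface. The case $(2,3)$ is dual to $(1,3)$.

Define $\theta=s/\rho$, with $\theta=0$ if $\sV'=0$, and put $M=\theta(\deg\sV')F-c_1(\sG')$.

\begin{claim}\label{cl:M2}
We have $M^2\ge0$.
\end{claim}

\begin{proof}
If $s=1$, then $\sG'$ gives a rational map from $X_1$ to the bundle of lines in $\sV'$. We obtain $M$ by pulling back $c_1(\sO(1))+\frac1\rho(\deg\sV')F$ to a resolution of this map and pushing forward. That class has square zero if $\rho=2$. If $\rho=3$, it has non-negative square on the image by \eqref{eq:disc} and \eqref{eq:conic}. The case $(2,3)$ follows by duality, which does not change $M$.

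In the case $(2,4)$, the sheaf $\det\sG'$ spans a subbundle $\Lambda\subset\bigwedge^2\sV'$ of rank three. By the case $(1,3)$, the class $\frac13(\deg\Lambda)F-c_1(\sG')$ has non-negative square. The corresponding smooth conic is cut out by the Pl\"ucker form $\Lambda\to\det\sV'$. So $\frac13\deg\Lambda\le\frac12\deg\sV'$ by \eqref{eq:disc}, and the claim follows.
\end{proof}

\begin{claim}\label{cl:Lie}
If $\deg\sV'>0$, then $\deg(\sT/\sV)\ge0$.
\end{claim}

\begin{proof}
We may assume that $\sV\ne\sT$. We first construct a subbundle $\sV_2\supset\sV$ that is closed under brackets, contains the $p$-th powers of the sections of $\sV$, and is such that $\sV_2/\sV$ is a line bundle of positive degree.

Let $p=2$. The map $q\colon\sV\to\sT/\sV$ given by $\partial\mapsto\partial^2$ is quadratic, and its polarization is the bracket. It is non-zero because $\sV$ generates $\sT$. It vanishes on $\sG$ because $\sF$ is closed under squares. In the cases $(1,2)$ and $(2,3)$ the fibers of $\sG|_Q$ sweep out a dense subset of the generic fiber of $\sV$, so these cases do not occur. In the other two cases $q$ is a multiple of the equation of the smooth quadric found above. So it is a form $\sV'\to\sV_2/\sV$ with values in a line subbundle, whose degree is positive by \eqref{eq:disc}.

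Given a rational section $\partial'$ of $\sV$, we can find $\partial$ in $\sV$ with $[\partial,\partial']\in\sV$ and $q(\partial)\ne0$, since the quadric contains no hyperplane. Then $\partial^2$ spans $\sV_2/\sV$ generically, and $[\partial^2,\partial']=[\partial,[\partial,\partial']]\in\sV_2$. Thus $\sV_2$ is closed under brackets.

Let $p=3$. Generically, $\sF$ is spanned by $\sV_0$ and $D=\partial_0+x\partial_1$, where $\partial_0,\partial_1$ lift a basis of $\sV'$ and $x$ is transcendental over $K_1$. From $[\sV_0,D]\subset\sF$ we get $[\sV_0,\sV]\subset\sV$. Let $\partial_2=[\partial_0,\partial_1]$, and let $\sV_2$ be the subbundle spanned by $\sV$ and $\partial_2$. As derivations of $K_1$,
$$D^3=\partial_0^3+x[\partial_0,\partial_2]-x^2[\partial_1,\partial_2]+x^3\partial_1^3-(Dx)\partial_2+(D^2x)\partial_1.$$
Since $D^3\in\sF$, the coefficients of $1,x,x^2,x^3$ lie in $\sV_2$. With the Jacobi identity, this shows that $\sV_2$ is closed under brackets and contains the cubes of $\sV$. Hence $\sV_2\ne\sV$, and the bracket is a non-zero map $\det\sV'\to\sV_2/\sV$.

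Now put $\sV_1=\sV$, and suppose that $\sV_j\supset\sV_{j-1}$ has the three properties above. If $\sV_j\ne\sT$, the $p$-th power gives a non-zero map $(\sV_j/\sV_{j-1})^{\otimes p}\to\sT/\sV_j$. Let $\sV_{j+1}/\sV_j$ be the saturation of its image. As $[\partial^p,\cdot\,]=[\partial,\cdot\,]^p$, the pair $\sV_{j+1}\supset\sV_j$ has the same properties. So $\sT/\sV$ is an iterated extension of line bundles of positive degree.
\end{proof}

\subsubsection{Conclusion of the proof}
Write $R=R^h+R^v$. Suppose that a component of $R^h$ has negative square. Then so does its image $\Gamma$ in $X$, and \eqref{eq:adj} gives (c).

Otherwise $(R^h+M)^2\ge0$ by Claim~\ref{cl:M2}, because the classes with positive degree on $Q$ and non-negative square form a convex cone. Put $P_1=K_{X_1}+\pi^*\Theta^v+(p-1)R^v$. By \eqref{eq:star},
$$P_1+(p-1)(R^h+M)\equiv h'F,\qquad h'=h+(p-1)(\deg\sV_0+\theta\deg\sV').$$
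Hence $P_1^2\ge-4h'$. Lemma~\ref{lem:P2} and \eqref{eq:C0} give
$$\gamma(C_0)+z(C_1)/4\le h+(p-1)\theta\deg\sV'.$$
If $\deg\sV'\le0$, let $C'=C_0$. Otherwise the last term is at most $\gamma(C_0)-\gamma(C)$ by Claim~\ref{cl:Lie} and \eqref{eq:C0}, and we let $C'=C$. Since $z(C')\le p\,z(C_1)$, in both cases $\gamma(C')+z(C')/(4p)\le h$. By \eqref{eq:minus2} we get $\gamma(C')+z(C')\le4ph+2(4p-1)\le34\deg H$, which is (b). \qed

\subsection{Sections with prescribed values}

\begin{proposition}\label{prop:fib}
Let $\psi\colon(X,\Theta)\to C$ be a fibration as in Lemma~\ref{lem:fibers}. Suppose that $K_X+\Theta\equiv\beta\psi^*H$, where $H$ is an ample divisor and $0<\beta\le1$. Then for every section $v$ of $H|_Z$, the section $v^N$ extends to $C$. Moreover, for every closed point $x\notin Z$, some section of $NH$ vanishes on $Z$ but not at $x$.
\end{proposition}

\begin{proof}
We may assume that $C$ is proper. If $p=0$, the canonical bundle formula gives $\gamma(C)+z(C)\le\deg H$, and Lemma~\ref{lem:curve} applies. If $p>0$, we pass to $X^\flat$. In genus one we may also descend $X^\flat\to C$, the boundary, $H$, $Z$, $v$ and $x$ to a field that is finitely generated over $\bar{\mathbb F}_p$, because the conclusion is preserved by field extension.

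Propositions~\ref{prop:genus0} and~\ref{prop:genus1} provide a regular curve $C'$ that is finite over $C$, together with a bound for $\gamma(C')+z(C')$. A section of $mH$ on $C'$ yields a section of $nmH$ on $C$ as follows.
\begin{itemize}
\item In the cases \ref{prop:genus0}(b) and \ref{prop:genus1}(a) we have $C'=C$ and $n=1$.
\item In the case \ref{prop:genus0}(a) we take the norm, so $n\le2$.
\item In the case \ref{prop:genus1}(b) we take the $p$-th power, so $n=p\le3$.
\item In the case \ref{prop:genus1}(c) we pull back to the normalization of the dominating curve, take the norm to $C_1$, and take the $p$-th power. So $n\le4$.
\end{itemize}
In every case $m=N/n$ is an integer and $\gamma(C')+z(C')\le(m-2)\deg H$.

By Lemma~\ref{lem:curve}, some section on $C'$ equals $v^m$ at all points over $Z$. As $k$ is infinite, another section vanishes at these points and at no point over $x$. Their images on $C$ are the required sections.
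\end{proof}

\section{Effective abundance for slc surfaces}

\subsection{Gluing sections}
Let $(X,\Theta)=\bigsqcup(X_i,\Theta_i)$ be a crepant dlt model of the normalization of $(S,\Delta)$. We identify the components of $D^n$ with components of $\rd\Theta$. Let $\psi\colon X\to\bar T=\bigsqcup T_i$ be the Stein factorization of $X\to T$. After blowing up corners, the horizontal components of $\rd\Theta$ are pairwise disjoint. We denote their union by $\Gamma$.

Let $Z\subset\bar T$ consist of the images of the vertical components of $\rd\Theta$ and of the zero-dimensional $T_i$. For $t\in Z$, let $E_t$ be the union of the components of $\rd\Theta$ contracted to $t$. By Lemma~\ref{lem:fibers}(b), $Z_\Gamma:=\Gamma\cap\psi^{-1}(Z)$ is the set of corners on $\Gamma$.

As in \cite[Section~3.1]{Pos23}, the curve $\Gamma$ has two involutions. The first is $\tau$, extended by the identity outside $D^n$. To define the second, suppose that $\dim T_i=1$. Then $\Gamma\cap X_i$ has degree at most two over $T_i$. If it is separable of degree two, let $\xi$ be its involution. Let $\xi$ be the identity on all other components.

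Both involutions preserve $Z_\Gamma$ and commute with the finite map $\Gamma\to T$. So they generate a finite group $G$. Put $\Gamma'=\Gamma/G$, and let $Z'\subset\Gamma'$ be the image of $Z_\Gamma$. All finite sets carry the reduced structure.

\begin{proposition}\label{prop:glue}
Let $r(K_S+\Delta)$ be Cartier, and put $L=\sO_S(r(K_S+\Delta))$. Assume the following.
\begin{enumerate}
\item $L|_X=\psi^*H$ for a line bundle $H$ on $\bar T$.
\item The resulting lifts of $\tau$ and $\xi$ define an action of $G$ on $L|_\Gamma$, and $L|_\Gamma$ is equivariantly the pullback of a line bundle $H'$ on $\Gamma'$.
\item There are nowhere vanishing sections $v$ of $H|_Z$ and $v'$ of $H'|_{Z'}$ that agree on $Z_\Gamma$, and the pullback of $v$ to the vertical components of $D^n$ is $\tau$-invariant.
\end{enumerate}
Then $L^N$ is globally generated.
\end{proposition}

\begin{proof}
Let $(w,w')$ be either $(v,v')$ or $(0,0)$. On each proper component of $\Gamma'$, the Hurwitz formula and adjunction give
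$$\deg(K_{\Gamma'}+Z')\le\deg(K_\Gamma+Z_\Gamma)\le\deg H'.$$
By Lemma~\ref{lem:curve}, the section $(w')^{N/2}$ extends to a section $s'$ on $\Gamma'$. Let $s_\Gamma$ be the square of its pullback. We extend $s_\Gamma$ and $w^N$ to a section of $L^N$ on each $X_i$.
\begin{itemize}
\item If $\dim T_i=0$, we take $w^N$.
\item If $\dim T_i=1$ and $\Gamma$ meets $X_i$, then $s_\Gamma$ descends to $T_i$, being the square of a $\xi$-invariant section.
\item If $\dim T_i=1$ and $\Gamma$ does not meet $X_i$, we use Proposition~\ref{prop:fib}.
\item If $\dim T_i=2$, then $s_\Gamma$ and $\psi^*w^N$ agree at the corners, so they define a section on $\rd{\Theta_i}$. It extends, because $H^1(X_i,L^N(-\rd{\Theta_i}))=0$ by Proposition~\ref{prop:van} and the Leray spectral sequence.
\end{itemize}
By \eqref{eq:glue}, any section obtained in this way descends to $S$.

It remains to make it non-zero at a given closed point $x\in T_i$. If $x\in Z$, take $w=v$. Otherwise take $w=0$. If $x\in\psi(\Gamma)$, we can choose $s'$ non-zero at a corresponding point of $\Gamma'\setminus Z'$ by Lemma~\ref{lem:curve}. If not, take $s'=0$, and on $X_i$ use Proposition~\ref{prop:fib} or a power of the section given by Proposition~\ref{prop:big}.
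\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The maps from $\bar T$ and $\Gamma'$ to $T$ provide $H$ and $H'$. We obtain $v$ and $v'$ by choosing a non-zero value at each point of the image of $Z$ in $T$. So Proposition~\ref{prop:glue} applies.
\end{proof}

\subsection{Descent}
We now prove Theorem~\ref{thm:2}. Put $L_1=\sO_S(I(K_S+\Delta))$ and $L_2=L_1^2$. We call a positive integer \emph{bounded} if it is at most an absolute constant, and equal to $1$ when $k=\bar k$. We will check the hypotheses of Proposition~\ref{prop:glue} for $L=L_2^{2b\mu}$, with $b$ bounded.

Note that $L_1$ is trivial on every vertical component $E$ of $\rd\Theta$. Indeed, by adjunction either $E$ has genus zero, or the different vanishes and $\omega_E\cong\sO_E$.

\subsubsection{Components contracted to points}

\begin{claim}\label{cl:CY}
Let $T_i=\{t\}$. Then $E_t\ne\emptyset$, and one of the following holds:
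\begin{enumerate}
\item $E_t$ is the disjoint union of two irreducible curves with field of constants $k(t)$, and $L_1$ is trivial on $X_i$;
\item $E_t$ is connected, a bounded power of $L_2$ is trivial on $X_i$, and $H^0(\sO_{E_t})$ has bounded exponent over $k(t)$.
\end{enumerate}
\end{claim}

\begin{proof}
By the hypothesis of Theorem~\ref{thm:2}, the component $X_i$ contains a conductor curve. The $(K_{X_i}+\Theta_i-\epsilon E_t)$-MMP ends with a klt Mori fiber space, on which the image of $E_t$ is relatively ample and is the non-klt locus of the image of $\Theta_i$.

If the base is a point, then $E_t$ is connected by (F2), and $L_1$ has bounded order by (F3) and (F6). If the base is a curve, then $L_1$ comes from that curve by (F3). It is trivial on a component of $E_t$ of degree one or two over the curve, so $L_2$ is trivial by taking norms. By Lemma~\ref{lem:fibers}(b), the curve $E_t$ is connected unless it consists of two disjoint sections, and then (a) holds.

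It remains to bound the exponent when $E_t$ is connected and $k$ is imperfect. We may assume that $k=k(t)$. Contract the minimal resolution $Y$ of $X_i$ to a regular Mori fiber space. We will either conclude directly, or reduce to the following situation:
\begin{enumerate}[label=$(*)$]
\item $V$ is as in (F5), $E\subset V$ is reduced and connected, and $M$ is a line bundle such that $H^0(V,M)\to H^0(E,M)$ is surjective and non-zero. Both $p^\ell$ and $h^0(\tilde V,M)$ are at most absolute constants. We must bound the exponent of $H^0(\sO_E)$.
\end{enumerate}

Suppose that we reach a del Pezzo surface $V$ of Picard rank one. Let $E$ be the image of $E_t$, which is the non-klt locus. By (F2) we have $H^0(\sO_E)=H^0(\sO_{E_t})$. Take $M=-4K_V$. The restriction map is surjective by Proposition~\ref{prop:van} with $\beta=0$. It is non-zero, because $E$ is a point or a curve with $\deg\omega_E\le0$. By (F6) and Matsusaka's inequality $h^0(\tilde V,M)\le M_{\tilde V}^2+2$ \cite[Section~VI.2]{Kol96}, we are in the situation $(*)$.

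Suppose that we reach a fibration over a curve $C$. The constants of a curve of degree at most two over $C$ have exponent at most two. So we may assume that $E_t$ lies over one point $x\in C$. By Lemma~\ref{lem:fibers}(d), it is enough to bound the exponent of $k(x)$. Apply Proposition~\ref{prop:genus0} to $Y^\flat$, with $h=0$ and $Z=\{x\}$. In its case (a), the normalized horizontal curve has genus zero, and its points over $x$ have degree at most two over its constants. So the exponent is at most four. In its case (b), we have $\gamma(C)\le5$ and $\deg x\le16$, and (F5) gives $(p-1)\ell\le7$. So $(*)$ holds with $V=C$, $E=x$ and $M=\sO(7x)$.

Finally, assume $(*)$, and put $n=h^0(\tilde V,M)$. Let $a\in H^0(\sO_E)$ have degree $q$ over $k$. Then $\epsilon=a\otimes1-1\otimes a\in H^0(\sO_E)\otimes\bar k$ is nilpotent of order exactly $q$. Choose $0\neq\sigma\in H^0(E,M)$. The restriction of $H^0(E,M)\otimes\bar k$ to $E_{\bar k}\cap(V_{\bar k})_{\rm red}$ is stable under $\epsilon$, and it has dimension at most $n$. So $\epsilon^n\sigma$ vanishes on this intersection, and therefore it lifts locally to a nilpotent section on $V_{\bar k}$. By (F5) we get $\epsilon^{np^\ell}\sigma^{p^\ell}=0$. As $\sigma^{p^\ell}$ is a non-zero vector over the field $H^0(\sO_E)$, we conclude that $q\le np^\ell$.
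\end{proof}

\subsubsection{The vertical curves}
Put $e=2$ if $k$ is imperfect of characteristic two, and $e=1$ otherwise.

\begin{claim}\label{cl:u}
There is a nowhere vanishing section $u$ of $L_2^e$ on $\bigcup_tE_t$ that is $\tau$-invariant on the vertical components of $D^n$ and on $Z_\Gamma$, and that extends to $X_i$ in case (a) of Claim~\ref{cl:CY}.
\end{claim}

\begin{proof}
At a corner $y$, adjunction gives an isomorphism $L_2|_y\cong\omega_{k(y)/k}^{2I}$. It does not depend on the order of the two branches, because the exponent is even. Each $k(y)$ has a unique embedding in $\bar k$. For each finite extension $k'\subset\bar k$, choose a generator of $\omega_{k'/k}=\operatorname{Hom}_k(k',k)$. This defines generators $u_y$ of $L_2|_y$, which are compatible with $\tau$ by Section~\ref{sec:slc}.

A vertical curve $E$ that contains a corner has genus zero. Its corners have total degree at most two over $k_E=H^0(\sO_E)$. If there is one corner $y$, then $k(y)^e\subset k_E$, so $u_y^e$ extends to $E$. If there are two, then $(E,\Diff)\cong(\bP^1_{k_E},0+\infty)$. The two values extend together, because $dx/x$ has residues $\pm1$. These extensions are unique, so they are $\tau$-invariant.

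Now form a graph whose vertices are the vertical curves without corners. Join $E$ to $\tau(E)$ if $E\subset D^n$, and join the two curves in case (a) of Claim~\ref{cl:CY}. Each edge gives a bijection between the corresponding spaces $H^0(E,L_1)$. A connected component of the graph is a cycle, or a path with possible loops at its ends. A cycle would give a connected component of $S$ that is contracted to a point, which we have excluded.

On a path, choose a generator of $L_1$ at one vertex and transport it to the others. A loop acts on the $k_E$-line $H^0(E,L_1)$ by a linear involution, hence by $\pm1$. So the $2e$-th powers of these generators are as required.
\end{proof}

\subsubsection{The horizontal curves}

\begin{claim}\label{cl:hor}
Every component on which $\psi$ is a fibration of genus one is elliptic. All local degrees of $\Gamma\to\Gamma'$ divide $2\mu$. The bundle $L_2|_\Gamma$ is $G$-linearized, and its $n$-th power descends near the image of any point whose ramification index divides $n$.
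\end{claim}

\begin{proof}
Consider a $G$-orbit of components of $\Gamma$. Suppose that $\tau$ or $\xi$ is the identity on one of them. The stabilizer of that component then acts through the quotient of a dihedral group by a normal subgroup containing a reflection. This quotient has order at most two, so the local degrees along the orbit divide $2$.

Otherwise the orbit consists of conductor curves, and it contains the whole horizontal part of $\Theta_i$ on each $X_i$ that it meets. These $X_i$ map onto a single curve $W\subset T$. Their images in $S$ meet the rest of $S$ only along vertical curves, by Section~\ref{sec:slc}. As $\varphi$ has connected fibers, no other component meets the fiber over the generic point of $W$. So these components are elliptic. The same argument applies to a single fibration of genus one, where $\Theta_i$ is vertical. On our orbit the map $\Gamma\to W^n$ factors through $\Gamma'$, and its local degree at a point over $t\in T_i$ divides $2d_t$. This proves the first two statements.

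By adjunction, $L_2|_\Gamma\cong\omega_\Gamma^{2I}(2I\Diff)$. The lift of $\tau$ is its natural action on pluricanonical forms. The same is true for $\xi$, by the residue theorem on the generic fiber of $X_i\to T_i$. So the lifts define an action of $G$. A non-zero rational form on each component of $\Gamma'$ gives an invariant rational section of $L_2|_\Gamma$. Its divisor is $G$-invariant, which proves the last statement.
\end{proof}

\subsubsection{Conclusion of the proof}
Near a closed point $t\in T_i$, the bundle $L_2^{n_t}$ descends to $T_i$, where $n_t$ is as follows.
\begin{itemize}
\item If $\dim T_i=0$, then $n_t$ is bounded by Claim~\ref{cl:CY}.
\item If $\dim T_i=2$, then $n_t=e$ by Lemma~\ref{lem:fibers}(c). Indeed, if $t\in Z$, an extension of $u$ has no zero on the fiber, because $L_2$ is numerically trivial there.
\item For a fibration of genus zero, $n_t=1$ by (F3).
\item For a fibration of genus one, $n_t=m_t$. Indeed, $L_2$ is trivial on the generic fiber. So on a resolution it is given by an integral divisor that is a rational combination of fibers.
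\end{itemize}
With Claim~\ref{cl:hor}, this gives conditions (a) and (b) of Proposition~\ref{prop:glue} for $L=L_2^{2b\mu}$, where $b$ is bounded and sufficiently divisible.

We turn to condition (c). Let $t\in Z$. If $\psi$ has genus one at $t$ and $E_t$ contains no conductor curve, then nothing is glued over $t$, and we choose any non-zero $v(t)$. In case (a) of Claim~\ref{cl:CY}, the section $u$ already comes from $t$.

In all other cases $E_t$ is connected, and $u^{n_t}$ differs from the pullback of a generator at $t$ by an element of the field $H^0(\sO_{E_t})$. The exponent of this field over $k(t)$ divides $\iota_t$ for a fibration of genus one. Otherwise it is bounded, by Lemma~\ref{lem:fibers}(d) and Claim~\ref{cl:CY}. So, after enlarging the bounded integer $b$, the section $u^{2b\mu/e}$ is the pullback of a value $v(t)$.

By Claim~\ref{cl:u}, the pullback of $v$ is $\tau$-invariant on the vertical conductor curves and on $Z_\Gamma$. On $Z_\Gamma$ it is also $\xi$-invariant, because it comes from $\bar T$. Let $y\in Z_\Gamma$ map to $y'\in Z'$ with ramification index $n$ and residue degree $q$. Then $L_2^n$ descends near $y'$ and $k(y)^q\subset k(y')$. So $u(y)^{nq}$ comes from $y'$. Since $nq$ divides $2\mu$, we obtain $v'$.

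Proposition~\ref{prop:glue} now shows that $4bNI\mu(K_S+\Delta)$ is free. We take for $c$ a common multiple of the finitely many possible values of $4bN$. Over a perfect field $b=1$, so $c=4N$ suffices. This proves Theorem~\ref{thm:2}. \qed

\section{Optimality of the bound}

Let $k$ be algebraically closed, and let $n\ge2$ be invertible in $k$. Let $\Pi$ be a cycle of $n$ copies of $\bP^1$. The group $\bZ/n$ acts freely on $\Pi$ by rotation, and it fixes a generator of $\omega_\Pi$. Let it also act faithfully on a smooth projective curve $C$, preserving a boundary $\Delta_C$. Put
$$(S,\Delta)=(C\times\Pi,\ \Delta_C\times\Pi)/(\bZ/n).$$
This pair is slc, and $S$ has normal crossings, with normalization $C\times\bP^1$. The divisor $m(K_S+\Delta)$ is Cartier exactly when $m\Delta_C$ is integral. Its sections are then the invariant sections of $m(K_C+\Delta_C)$.

\begin{example}\label{ex:1}
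Let $C$ have genus at least two, and suppose that the action has a fixed point $y$. Let $I$ be prime to $n$, and let $\Delta_C$ be $1/I$ times a free orbit. Then $K_S+\Delta$ is nef of Cartier index $I$. We have $T=C/(\bZ/n)$ and $\mu=n$. An invariant section of $m(K_C+\Delta_C)$ vanishes at $y$ unless $n$ divides $m$. Hence $m(K_S+\Delta)$ can be free only if $I\mu$ divides $m$.

So Theorem~\ref{thm:2} is optimal up to the constant $c$. Note also that the pullback of $2I(K_S+\Delta)$ to the normalization is free for every $n$. Thus a free multiple on the normalization does not bound the least free multiple on $S$.
\end{example}

\begin{example}\label{ex:2}
Let $n=2I-1$, and let $\bZ/n$ act on $C=\bP^1$ by $x\mapsto\zeta x$, where $\zeta$ is a primitive $n$-th root of unity. Let $\Delta_C$ be $1/I$ times the divisor of zeros of $x^{n+1}-x$. Then $K_S+\Delta\equiv0$ has Cartier index $I$. The group acts on $(dx)^I/(x^{n+1}-x)$ by $\zeta^{I-1}$, which has order $n$. So $K_S+\Delta$ has order $I(2I-1)$, and the hypothesis on $\varphi$ in Theorem~\ref{thm:2} cannot be dropped.
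\end{example}

\end{document}
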